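\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bn}{\bs{n}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bW}{\bs{W}_{\!*}}
\newcommand{\bphi}{\bs{\varphi}}
\newcommand{\V}{\mathcal{V}_{*}(\Omega)}

\begin{document}

\title{A direct existence proof for the stationary Navier-Stokes equations\\ in distorted pipes under directional do-nothing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-12mm}

\begin{abstract}
\noindent
We consider steady Navier-Stokes flow in a finite distorted pipe, with prescribed inflow, no-slip walls and a directional do-nothing condition at the outlet. Falocchi, Silvestre \& Sperone proved that weak solutions exist for data of any size, by a contradiction argument resting on regularity theory for the mixed Stokes problem and on Bernoulli's law for the Euler equations. We obtain their theorem from a single energy estimate. The inflow is carried along the walls by a Hopf extension, and conservation of mass shows that the resulting terms on the outlet are of lower order. The proof never involves the pressure. It applies to a flux of either sign and to every reference flow with finite Dirichlet integral.
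\end{abstract}

\section{Introduction and statement of the problem}

When a viscous flow is studied in a finite portion of a pipe, a condition must be chosen on the artificial section through which the fluid leaves. Fluid may also come back through that section and bring kinetic energy with it, so this choice decides whether a priori bounds are available for large data. We examine one such condition in the following class of domains.

\begin{definition}\label{domain}
A bounded Lipschitz domain $\Omega\subset\R^N$, $N\in\{2,3\}$, is \textbf{admissible} if:
\begin{itemize}
\item[(1)] $\partial\Omega$ is connected, and is the disjoint union of a relatively open inlet $\Gamma_I$, a wall $\Gamma_W$ and an outlet $\Gamma_O$;
\item[(2)] in some Cartesian coordinates $(\bs y,z)\in\R^{N-1}\times\R$, and for some bounded Lipschitz domain $\Theta\subset\R^{N-1}$ (an interval if $N=2$), we have $\Gamma_O=\Theta\times\{0\}$, and $\Omega$ coincides with $\Theta\times(-\infty,0)$ in a neighborhood of $\overline{\Gamma_O}$.
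\end{itemize}
\end{definition}

This class contains the channels and pipes of \cite[Definitions 1.1-1.2]{fss}, in which two straight ends are joined by a wall of class $\mathcal C^2$.

Let $\bn$ be the outward unit normal to $\partial\Omega$ and let $\bs g_*$ be the velocity prescribed on $\Gamma_I$. We call \textit{reference flow} any divergence-free field $\bW\in W^{1,2}(\Omega;\R^N)$ that equals $\bs g_*$ on $\Gamma_I$ and vanishes on $\Gamma_W$. Given a viscosity $\nu>0$, a force $\bs f$ and a normal traction $\sigma_*$, we look for a velocity $\bu$ and a pressure $p$ such that
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\bs f\,,\quad \nabla\cdot\bu=0\quad\text{in }\Omega\,,\\[3pt]
&\bu=\bs g_*\quad\text{on }\Gamma_I\,,\qquad \bu=\bs 0\quad\text{on }\Gamma_W\,,\\[3pt]
&\nu\frac{\partial\bu}{\partial\bn}-p\,\bn+\frac12[\bu\cdot\bn]^-(\bu-\bW)=\sigma_*\bn\quad\text{on }\Gamma_O\,,
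\end{aligned}
\right.
\end{equation}
where $[r]^\pm\doteq\max\{\pm r,0\}$. Outflow conditions of this form are due to Bruneau \& Fabrie \cite{bf}, who designed the nonlinear term to cancel the energy brought in by backflow. The version without $\bW$ is the \textit{directional do-nothing} condition analyzed by Braack \& Mucha \cite{bm}. Under related modifications of the do-nothing condition, steady flows with arbitrarily large inflow were obtained by Feistauer \& Neustupa \cite{fn} for a cascade of profiles, and by Neustupa \cite{neustupa} for a radial turbine.

For problem \eqref{ns}, existence without any smallness assumption is the main result of Falocchi, Silvestre \& Sperone \cite[Theorem 3.2]{fss}. There, $\bs g_*$ is of class $W^{3/2,2}$ with non-negative influx, $\sigma_*$ is of class $W^{1/2,2}$, and $\bW$ is a particular $W^{2,2}$-field that agrees with the Hagen-Poiseuille flow on $\Gamma_O$. Their proof follows the contradiction method of Leray \cite{leray}. They recover the pressure, establish $W^{2,3/2}\times W^{1,3/2}$ estimates up to the edges of the pipe, and rescale an unbounded sequence of solutions into a solution of the Euler equations. Bernoulli's law makes the limit pressure constant on $\Gamma_I\cup\Gamma_W$, and a boundary-layer analysis adapted from Korobkov, Pileckas \& Russo \cite{kpr} gives the sign of this constant. The signs of the flux and of the Hagen-Poiseuille profile then yield the contradiction.

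The proof given here needs none of these steps. Although $\bW$ appears in the boundary condition, it does not have to serve as the extension of the inflow. We write $\bu=\bA+\bv$, where $\bA$ is concentrated near $\Gamma_I\cup\Gamma_W$, as in the classical treatment of the Dirichlet problem by Hopf \cite{hopf}; see also \cite[Section IX.4]{galdi}. Since $\bv$ need not vanish on $\Gamma_O$, and $\bA$ differs from $\bW$ there, the energy identity acquires quadratic terms on the outlet whose coefficients are not small. However, each of them is bounded by a fixed function times $|\bu\cdot\bn|\,|\bv|$. The same identity contains the non-negative cubic term
$$
\frac12\int_{\Gamma_O}[\bu\cdot\bn]^+|\bv|^2\,,
$$
which is discarded in \cite{fss}. This term controls the amount of fluid that leaves the pipe and hence, by conservation of mass, the amount that comes back. It follows that the new terms are of lower order. This observation is what we add to the method of Hopf and the cancellation of Bruneau \& Fabrie.

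Section \ref{prel} contains the construction of $\bA$ (Lemmas \ref{hardy}-\ref{hopflemma}) and the bound on $\bu\cdot\bn$ (Lemma \ref{mass}). In Section \ref{solv} we prove the existence result, Theorem \ref{main}, which includes \cite[Theorem 3.2]{fss}. The separate regularity and uniqueness theorems of \cite{fss} are neither used nor reproved.

\medskip
\noindent\textbf{Notation:} We put $\Gamma_D\doteq\Gamma_I\cup\Gamma_W$ and $d(\bs x)\doteq\operatorname{dist}(\bs x,\Gamma_D)$ for $\bs x\in\R^N$. By the Poincar\'e inequality,
$$
\V\doteq\{\bv\in W^{1,2}(\Omega;\R^N)\mid \nabla\cdot\bv=0\ \text{ in }\Omega\,,\ \ \bv=\bs 0\ \text{ on }\Gamma_D\}
$$
is a Hilbert space with scalar product $[\bv,\bphi]_\Omega\doteq\int_\Omega\nabla\bv:\nabla\bphi$. The value of the constant $C>0$ may differ between occurrences.

\section{Preliminary results}\label{prel}

We use the following textbook facts, in which $D\subset\R^N$, $N\in\{2,3\}$, is a bounded Lipschitz domain.
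\begin{itemize}
\item[(I)] \textit{Sobolev spaces} \cite[Chapter 2]{necas}. Functions in $W^{1,2}(D)$ extend to $W^{1,2}(\R^N)$. The embedding $W^{1,2}(D)\subset L^4(D)$ is compact, and $W^{2,2}(D)\subset L^\infty(D)$. The trace operator on $W^{1,2}(D)$ is bounded into $L^4(\partial D)$ and compact into $L^3(\partial D)$.
\item[(II)] \textit{Hardy inequality} \cite[Section III.6]{galdi}. There is $C=C(D)$ such that $\|w/\operatorname{dist}(\cdot,\partial D)\|_{L^2(D)}\le C\|\nabla w\|_{L^2(D)}$ for all $w\in W^{1,2}_0(D)$.
\item[(III)] \textit{Divergence equation} \cite[Section III.3]{galdi}. Every function in $L^2(D)$ with zero mean is the divergence of a field in $W^{1,2}_0(D;\R^N)$.
\item[(IV)] \textit{Newtonian potential} \cite[Theorem 9.9]{gt}. If $h\in L^2(\R^N)$ has compact support, its Newtonian potential $U$ lies in $W^{2,2}_{\rm loc}(\R^N)$ and satisfies $\Delta U=h$.
\item[(V)] \textit{Leray-Schauder Principle} \cite[Theorem 11.3]{gt}. A continuous compact map $T$ of a Banach space into itself has a fixed point if the solutions of $v=\lambda T(v)$, $\lambda\in[0,1]$, form a bounded set.
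\end{itemize}

Throughout this section $\Omega$ is an admissible domain. We first note that the Hardy inequality survives when no condition is imposed on the outlet.

\begin{lemma}\label{hardy}
There is $C=C(\Omega)$ such that $\|\bv/d\|_{L^2(\Omega)}\le C\|\nabla\bv\|_{L^2(\Omega)}$ for every $\bv\in\V$.
\end{lemma}

\begin{proof}
For a small fixed $\delta>0$, the prolonged pipe $\Omega'\doteq\Omega\cup(\Theta\times[0,\delta))$ is a bounded Lipschitz domain with $\Gamma_D\subset\partial\Omega'$. Hence $\operatorname{dist}(\cdot,\partial\Omega')\le d$. Extend $\bv$ to $\Theta\times(0,\delta)$ as $(1-z/\delta)\,\bv(\bs y,-z)$. The extension belongs to $W^{1,2}_0(\Omega';\R^N)$, with norm at most $C\|\nabla\bv\|_{L^2(\Omega)}$, and it suffices to apply (II) in $\Omega'$.
\end{proof}

The next lemma is Hopf's construction \cite{hopf}, with the cutoff placed around $\Gamma_D$ instead of $\partial\Omega$.

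\begin{lemma}\label{hopflemma}
Let $\bs W\in W^{1,2}(\Omega;\R^N)$ be divergence-free and let $\eps>0$. There exists $\bA\in\bs W+\V$ such that
\begin{equation}\label{small}
\big\|\,|\bA|\,|\bv|\,\big\|_{L^2(\Omega)}\le\eps\|\nabla\bv\|_{L^2(\Omega)}\qquad\forall\bv\in\V\,.
\end{equation}
\end{lemma}

\begin{proof}
Take an open ball $B\supset\overline\Omega$ and extend $\bs W$ to an element of $W^{1,2}_0(B;\R^N)$. Its divergence has zero mean in $B$ and vanishes in $\Omega$, so it has zero mean in $B\setminus\overline\Omega$. This Lipschitz set is connected, because $\partial\Omega$ is. After subtracting the field given by (III) in $B\setminus\overline\Omega$, we may therefore assume that $\bs W\in W^{1,2}(\R^N;\R^N)$ is divergence-free and compactly supported. Let $\bs U$ be its Newtonian potential. Since convolution commutes with derivatives, (IV) gives $\bs U\in W^{3,2}_{\rm loc}(\R^N;\R^N)$, $\Delta\bs U=\bs W$ and $\nabla\cdot\bs U=0$. Thus
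$$
\Psi_{ij}\doteq\partial_jU_i-\partial_iU_j\in W^{2,2}(\Omega)\subset L^\infty(\Omega)\,,\qquad \Psi_{ij}=-\Psi_{ji}\,,\qquad\sum_j\partial_j\Psi_{ij}=W_i\,.
$$

For $k\ge1$ put $r_k\doteq3^{-k}$, and let $\zeta_k\in\mathcal C^\infty(\R^N;[0,1])$ be the mollification, at radius $r_k$, of the indicator function of $\{d<2r_k\}$. Then $\zeta_k=1$ where $d\le r_k$, $\zeta_k=0$ where $d\ge3r_k$, and $|\nabla\zeta_k|\le C/r_k$. The layers $\{r_k<d<3r_k\}$ are pairwise disjoint. Hence the averages $\theta_m\doteq(\zeta_1+\dots+\zeta_m)/m$, which take values in $[0,1]$, satisfy
$$
\theta_m=1\ \text{ near }\overline{\Gamma_D}\,,\qquad d\,|\nabla\theta_m|\le\frac Cm\,,\qquad\lim_{m\to\infty}\theta_m(\bs x)=0\quad\forall\bs x\in\Omega\,,
$$
with $C$ independent of $m$. Define $\bA\in W^{1,2}(\Omega;\R^N)$ by
$$
A_i\doteq\sum_j\partial_j(\theta_m\Psi_{ij})=\theta_mW_i+\sum_j\Psi_{ij}\,\partial_j\theta_m\,.
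$$
This field is divergence-free, by the skew-symmetry of $\Psi$, and equals $\bs W$ near $\Gamma_D$. So $\bA-\bs W\in\V$. For $\bv\in\V$, the H\"older inequality, (I) and Lemma \ref{hardy} yield
$$
\big\|\,|\bA|\,|\bv|\,\big\|_{L^2(\Omega)}
\le C\left(\|\theta_m\bs W\|_{L^4(\Omega)}+\frac1m\|\Psi\|_{L^\infty(\Omega)}\right)\|\nabla\bv\|_{L^2(\Omega)}\,,
$$
with $C=C(\Omega)$. By dominated convergence, the expression in parentheses tends to zero as $m\to\infty$. Thus \eqref{small} holds for $m$ large.
\end{proof}

We now come to the key estimate. The trace inequality alone would give \eqref{normal} with exponent $1/2$, and any smaller exponent is enough for our purposes.

\begin{lemma}\label{mass}
Let $\bA\in W^{1,2}(\Omega;\R^N)$. For $\bv\in\V$ set $\bu\doteq\bA+\bv$ and
\begin{equation}\label{energy}
E\doteq1+\nu\|\nabla\bv\|^2_{L^2(\Omega)}+\int_{\Gamma_O}[\bu\cdot\bn]^+|\bv|^2\,.
\end{equation}
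Then, with $C$ depending only on $\Omega$, $\nu$ and $\bA$,
\begin{equation}\label{normal}
\|\bu\cdot\bn\|_{L^2(\Gamma_O)}\le CE^{4/9}\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $s\doteq[\bu\cdot\bn-|\bA|]^+$ satisfies both $s\le[\bu\cdot\bn]^+$ and $s\le|\bv|$ on $\Gamma_O$, so that $\int_{\Gamma_O}s^3\le E$. By the Divergence Theorem, $\int_{\Gamma_O}\bv\cdot\bn=0$. Using $|r|=2[r]^+-r$, $[\bu\cdot\bn]^+\le s+|\bA|$ and $E\ge1$, we find
$$
\int_{\Gamma_O}|\bu\cdot\bn|=2\int_{\Gamma_O}[\bu\cdot\bn]^+-\int_{\Gamma_O}\bA\cdot\bn\le2\int_{\Gamma_O}s+3\int_{\Gamma_O}|\bA|\le CE^{1/3}\,.
$$
Moreover, $\|\bu\|_{L^4(\Gamma_O)}\le CE^{1/2}$ by (I). The H\"older inequality then gives
$$
\|\bu\cdot\bn\|_{L^2(\Gamma_O)}\le\|\bu\cdot\bn\|_{L^1(\Gamma_O)}^{1/3}\,\|\bu\cdot\bn\|_{L^4(\Gamma_O)}^{2/3}\le CE^{\frac19+\frac13}\,,
$$
which is \eqref{normal}.
\end{proof}

\section{Solvability of the boundary-value problem for arbitrary data}\label{solv}

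We adopt the weak formulation of \cite[Definition 3.1]{fss}.

\begin{definition}\label{weakdef}
A field $\bu\in\bW+\V$ is a \textbf{weak solution} of \eqref{ns} if, for all $\bphi\in\V$,
\begin{equation}\label{weak}
\nu\int_\Omega\nabla\bu:\nabla\bphi+\int_\Omega(\bu\cdot\nabla)\bu\cdot\bphi+\frac12\int_{\Gamma_O}[\bu\cdot\bn]^-(\bu-\bW)\cdot\bphi=\int_\Omega\bs f\cdot\bphi+\int_{\Gamma_O}\sigma_*(\bphi\cdot\bn)\,.
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be admissible and let $\nu>0$. For every reference flow $\bW\in W^{1,2}(\Omega;\R^N)$, every $\bs f\in L^2(\Omega;\R^N)$ and every $\sigma_*\in L^2(\Gamma_O;\R)$, problem \eqref{ns} has a weak solution. Moreover, the set of all its weak solutions is bounded in $W^{1,2}(\Omega;\R^N)$.
\end{theorem}

\begin{proof}
Fix the field $\bA$ given by Lemma \ref{hopflemma} for $\bs W=\bW$ and $\eps=\nu/2$. Since $\bA+\V=\bW+\V$, we seek the solution as $\bu=\bA+\bv$ with $\bv\in\V$. From now on, constants depend only on $\Omega$, $\nu$, $\bs f$, $\sigma_*$, $\bW$ and $\bA$.

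For $\bs w\in W^{1,2}(\Omega;\R^N)$ and $\bphi\in\V$, the Divergence Theorem applied to $(\bs w\cdot\bphi)\bu$ reads
\begin{equation}\label{parts}
\int_\Omega(\bu\cdot\nabla)\bs w\cdot\bphi+\int_\Omega(\bu\cdot\nabla)\bphi\cdot\bs w=\int_{\Gamma_O}(\bu\cdot\bn)(\bs w\cdot\bphi)\,.
\end{equation}
Taking $\bs w=\bu$, we see that \eqref{weak} is equivalent to $\nu\bv+\mathcal P(\bv)=\bs 0$, where $\mathcal P(\bv)\in\V$ is defined, through (I) and the Riesz Representation Theorem, by
\begin{equation}\label{operator}
\begin{aligned}
{[\mathcal P(\bv),\bphi]_\Omega}\doteq{}&-\int_\Omega(\bu\cdot\nabla)\bphi\cdot\bu+\int_{\Gamma_O}\Big((\bu\cdot\bn)\bu+\frac12[\bu\cdot\bn]^-(\bu-\bW)\Big)\cdot\bphi\\[3pt]
&+\nu\int_\Omega\nabla\bA:\nabla\bphi-\int_\Omega\bs f\cdot\bphi-\int_{\Gamma_O}\sigma_*(\bphi\cdot\bn)\qquad\forall\bphi\in\V\,.
\end{aligned}
\end{equation}
If $\bv_k\rightharpoonup\bv$ weakly in $\V$, then $\bu_k\doteq\bA+\bv_k$ converges to $\bu$ strongly in $L^4(\Omega)$ and in $L^3(\Gamma_O)$, by (I). Hence $\bu_k\otimes\bu_k\to\bu\otimes\bu$ in $L^2(\Omega)$, and the expression in large parentheses in \eqref{operator} passes to the limit in $L^{3/2}(\Gamma_O)$. It follows that $\mathcal P(\bv_k)\to\mathcal P(\bv)$ strongly in $\V$, so $\mathcal P$ is continuous and compact. By (V), both assertions follow once we bound, uniformly in $\lambda\in[0,1]$, the solutions of
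\begin{equation}\label{homotopy}
\nu\bv+\lambda\mathcal P(\bv)=\bs 0\,.
\end{equation}

Let $\bv\in\V$ be arbitrary and let $E$ be as in \eqref{energy}. Identity \eqref{parts} with $\bs w=\bphi=\bv$ gives
$$
\int_\Omega(\bu\cdot\nabla)\bv\cdot\bu=\frac12\int_{\Gamma_O}(\bu\cdot\bn)|\bv|^2+\int_\Omega(\bv\cdot\nabla)\bv\cdot\bA+\int_\Omega(\bA\cdot\nabla)\bv\cdot\bA\,.
$$
We insert this into \eqref{operator} with $\bphi=\bv$ and use $r+[r]^-=[r]^+$ to obtain
\begin{equation}\label{identity}
[\nu\bv+\mathcal P(\bv),\bv]_\Omega=\nu\|\nabla\bv\|^2_{L^2(\Omega)}+\frac12\int_{\Gamma_O}[\bu\cdot\bn]^+|\bv|^2+I_1+I_2+I_3\,,
\end{equation}
where
$$
\begin{aligned}
I_1&\doteq-\int_\Omega(\bv\cdot\nabla)\bv\cdot\bA\,,\qquad\quad
I_2\doteq\int_{\Gamma_O}\Big((\bu\cdot\bn)\bA+\frac12[\bu\cdot\bn]^-(\bA-\bW)\Big)\cdot\bv\,,\\[3pt]
I_3&\doteq\nu\int_\Omega\nabla\bA:\nabla\bv-\int_\Omega(\bA\cdot\nabla)\bv\cdot\bA-\int_\Omega\bs f\cdot\bv-\int_{\Gamma_O}\sigma_*(\bv\cdot\bn)\,.
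\end{aligned}
$$
By \eqref{small}, $|I_1|\le\frac\nu2\|\nabla\bv\|^2_{L^2(\Omega)}$. By Lemma \ref{mass} and the trace inequality in (I),
$$
|I_2|\le\|\bu\cdot\bn\|_{L^2(\Gamma_O)}\left(\|\bA\|_{L^4(\Gamma_O)}+\|\bA-\bW\|_{L^4(\Gamma_O)}\right)\|\bv\|_{L^4(\Gamma_O)}\le CE^{\frac49+\frac12}=CE^{17/18}\,.
$$
Finally, $I_3$ is a bounded linear functional of $\bv$, so $|I_3|\le CE^{1/2}$. Since $E\ge1$, identity \eqref{identity} yields a constant $C_*>0$ such that
\begin{equation}\label{coercive}
[\nu\bv+\mathcal P(\bv),\bv]_\Omega\ge\frac12E-C_*E^{17/18}\qquad\forall\bv\in\V\,.
\end{equation}

Now let $\bv$ solve \eqref{homotopy}. If $\lambda=0$, then $\bv=\bs 0$. Otherwise the left-hand side of \eqref{coercive} equals $\nu(1-1/\lambda)\|\nabla\bv\|^2_{L^2(\Omega)}\le0$, and therefore
$$
\nu\|\nabla\bv\|^2_{L^2(\Omega)}\le E\le(2C_*)^{18}\,.
$$
This is the required uniform bound.
\end{proof}

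We close by comparing Theorem \ref{main} with the original statement and noting what else the proof gives.

\begin{remark}
The field $\bW$ used in \cite{fss} is a reference flow in our sense, and $W^{1/2,2}(\Gamma_O)\subset L^2(\Gamma_O)$. Hence Theorem \ref{main} contains \cite[Theorem 3.2]{fss}.

The construction in \cite[Lemma 2.1]{fss} is not needed either. Definition \ref{weakdef} depends only on the trace of $\bW$, and a reference flow with the required trace is obtained as follows. The inflows considered in \cite{fss}, extended by zero to $\partial\Omega$, are traces of fields $\bs G\in W^{1,2}(\Omega;\R^N)$. The Hagen-Poiseuille velocity on $\Gamma_O$ has the form $\psi\,\bs e_N$, where $\bs e_N$ is the direction of the $z$-axis, $\psi\in W^{1,2}_0(\Theta)$ and $\int_\Theta\psi=-\int_{\Gamma_I}\bs g_*\cdot\bn$. For small $\delta>0$, add to $\bs G$ the field equal to $(1+z/\delta)\psi(\bs y)\bs e_N$ in $\Theta\times(-\delta,0)$ and to zero elsewhere in $\Omega$. The sum has the required trace and zero total flux, so (III) removes its divergence without changing its trace.
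\end{remark}

\begin{remark}
In the boundary integral of \eqref{weak}, we used only that $\bW\in L^4(\Gamma_O;\R^N)$. Theorem \ref{main} thus remains true if $\bW$ is replaced, in that integral, by any field in $L^4(\Gamma_O;\R^N)$. The zero field gives existence, for inflows of any size, under the directional do-nothing condition of \cite{bm}.
\end{remark}

\begin{remark}
The proof covers junctions with finitely many cylindrical outlets having disjoint closures: each outlet is prolonged in Lemma \ref{hardy}, and Lemma \ref{mass} involves only the total flux through $\Gamma_O$. Also, the connectedness of $\partial\Omega$ served only to apply (III) in $B\setminus\overline\Omega$. If $\bW$ has zero flux through each component of $\partial\Omega$, then (III) applies in each component of $B\setminus\overline\Omega$. In particular, the pipe may contain fixed obstacles with Lipschitz, no-slip boundaries.
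\end{remark}

\end{document}
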